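\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of differentiability at the edge of the percolation cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider first-passage percolation on $\Z^2$ with weights that are at least $1$, and equal to $1$ with probability $p\in[\vec p_c,1)$, where $\vec p_c$ is the critical value of oriented percolation. Auffinger and Damron proved that the limit shape has no corner at the ends of its flat edge. We give a short proof that covers the critical and supercritical cases at once. It stops the right edge of oriented percolation at a suitable time, crosses a single closed edge, and applies the law of large numbers twice. The only results it relies on are the shape theorem and the existence of the edge speed.
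\end{abstract}

\section{Introduction}

This note concerns the limit shape in planar first-passage percolation, the random metric introduced by Hammersley and Welsh \cite{HW}. The nearest-neighbor edges $e$ of $\Z^2$ carry independent weights $\tau_e\geq 0$ with a common law $\mu$. The \emph{passage time} of a path is the sum of the weights of its edges, and $\tau(u,v)$ is the infimum of the passage times of paths from $u$ to $v$.

At large distances $\tau$ is close to a norm. Write $\mathcal M$ for the class of laws on $[0,\infty)$ that have finite mean and give mass less than $1/2$ to zero. We use the shape theorem of \cite{CD} in the following form.

\begin{theorem}[Cox and Durrett]\label{thm:shape}
For $\mu\in\mathcal M$ there is a deterministic norm $g$ on $\R^2$, invariant under the symmetries of the lattice, such that almost surely $\tau(0,v)/g(v)\to1$ as $|v|\to\infty$ in $\Z^2$.
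\end{theorem}

The unit ball $B_\mu=\{g\leq1\}$ is the \emph{limit shape}. For the measures described next, part of its boundary can be located exactly.

\subsection{The flat edge of the limit shape}\label{sec:flat}

For $p\in[\vec p_c,1)$, let $\mathcal M_p$ consist of those $\mu\in\mathcal M$ that are supported in $[1,\infty)$ and have $\mu(\{1\})=p$. Call an edge \emph{open} if its weight is $1$ and \emph{closed} otherwise. A path is \emph{oriented} if each of its steps is $(1,0)$ or $(0,1)$. We write $u\to v$ if an oriented path of open edges leads from $u$ to $v$, and use the same notation for sets of vertices. Put
\[
D_n=\{(x,y)\in\Z^2: x+y=n\}\ ,\qquad H=\{(x,y)\in D_0: x\leq0\}\ .
\]
The \emph{right edge} is
\[
r_n=\max\{x: H\to(x,n-x)\}\ ,\qquad R_n=(r_n,n-r_n)\ .
\]
It is almost surely finite, because $H$ is infinite and $p>0$. Its speed is classical; see \cite{Durrett}.

\begin{theorem}[Durrett]\label{thm:speed}
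For $p\geq\vec p_c$ there is a constant $\beta_p\geq1/2$ such that $r_n/n\to\beta_p$ almost surely. One has $\beta_p=1/2$ exactly when $p=\vec p_c$.
\end{theorem}

Set $N_p=(\beta_p,1-\beta_p)$ and $M_p=(1-\beta_p,\beta_p)$. In the notation of \cite{AD}, $\beta_p=1/2+\alpha_p/\sqrt2$. Durrett and Liggett \cite{DL} discovered that percolation of the open edges creates a flat piece of $\partial B_\mu$, and Marchand \cite{Marchand} determined its extent.

\begin{theorem}[Marchand]\label{thm:marchand}
For $\mu\in\mathcal M_p$, the intersection of $B_\mu$ with the line $x+y=1$ is the segment $[M_p,N_p]$.
\end{theorem}

The directions of this segment form the \emph{percolation cone}. We will use Theorem~\ref{thm:marchand} only in Corollary~\ref{cor}.

\section{Main Result}

\subsection{Differentiability at the ends of the flat edge}

Our purpose is to give a new proof of \cite[Theorem~2.1]{AD}.

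\begin{theorem}[Auffinger and Damron]\label{thm:main}
Let $p\in[\vec p_c,1)$ and $\mu\in\mathcal M_p$. Then $N_p\in\partial B_\mu$, and $\partial B_\mu$ is differentiable at $N_p$: the only supporting line there is $x+y=1$.
\end{theorem}

The applications in \cite{AD} to coexistence and to fluctuations start from the following consequence.

\begin{corollary}[Auffinger and Damron]\label{cor}
Under the same hypotheses, the extreme points of $B_\mu$ accumulate at $N_p$. In particular, $B_\mu$ is not a polygon.
\end{corollary}

\begin{proof}
Otherwise $\partial B_\mu$ would continue clockwise from $N_p$ along a segment. Theorem~\ref{thm:main} puts this segment on the line $x+y=1$, which Theorem~\ref{thm:marchand} forbids.
\end{proof}

\subsection{Earlier work}

The proof in \cite{AD} builds on a technique of Marchand \cite{Marchand}. It attaches bypasses to the right edge wherever a prescribed pattern of open and closed edges appears, and so produces a nested sequence of growth processes. Their gain is measured with a comparison lemma for infinite starting sets, adapted from \cite{Durrett}. Two survival estimates then transfer the gain from the half-line to the origin. The case $p=\vec p_c$ needs a further approximation by supercritical models.

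The argument was adapted to last-passage percolation by Georgiou, Rassoul-Agha and Sepp\"al\"ainen; see \cite[Section~3.2]{GRS}. The recent proof of differentiability for that model by Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} quotes this adaptation for the flat edge. Their work extends a preprint of OpenAI \cite{OpenAI} on Gamma weights, which do not belong to $\mathcal M_p$. At $p=\vec p_c$, a preprint of Spece \cite{Spece} obtains a much finer estimate on the order of contact at $N_p$, using the box-crossing theorem of \cite{DTT}.

We keep from \cite{Marchand,AD} the idea of a bypass that has bounded cost and overtakes the right edge by a large distance. A bypass through one closed edge, charged at its conditional mean, is sketched for the directed model at the end of \cite[Section~3]{AD}; closed edges are charged in the same way in \cite{Spece}. Refilling the half-line behind the right edge is the subadditivity argument underlying Theorem~\ref{thm:speed}. What appears to be new is to make both comparisons at a single stopping time, no later than the extinction of the cluster of the origin, and the estimate of Lemma~\ref{lem:gain}. These replace the patterns, the nested processes, the comparison lemma, the survival estimates and the approximation at $\vec p_c$.

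Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. The appendix, which is not needed for that theorem, removes the assumption of finite mean.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $\mu\in\mathcal M_p$ is fixed, $\beta=\beta_p$, and
\[
\kappa=\E[\tau_e-1\mid\tau_e>1]<\infty
\]
is the mean extra cost of a closed edge.

\subsection{Strategy of the proof}

We follow the right edge until it makes a large backward jump or the cluster of the origin dies. Until that time the right edge can be reached from the origin along open edges. By crossing one closed edge, at mean extra cost $\kappa$, a path avoids the last jump and ends ahead of the right edge. On average the stopped right edge has moved with speed at least $\beta$, and the mean size of the avoided jump can be made as large as we like. Thus a bounded cost buys an arbitrarily large displacement beyond the cone, and this rules out a corner.

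\subsection{The embedded oriented percolation}

Define the \emph{backward jump} of the right edge and the \emph{extinction time} of the origin by
\[
J_n=r_{n-1}+1-r_n\geq0\ ,\qquad \sigma=\inf\{n: 0\nrightarrow D_n\}\in\{1,2,\ldots,\infty\}\ .
\]
The following standard fact is the only use of planarity in this section.

\begin{lemma}\label{lem:planar}
If $n<\sigma$, then $0\to R_n$.
\end{lemma}

\begin{proof}
Take open oriented paths from $0$ to $D_n$ and from $H$ to $R_n$. The first starts weakly to the right of the second and ends weakly to its left. The difference of their $x$-coordinates changes by at most one from each level to the next, so the paths share a vertex. Follow the first path up to this vertex and the second one afterwards.
\end{proof}

\subsection{Construction of the bypass}

\begin{definition}
For an integer $a\geq2$, let
\[
T=\min\{n\geq1: J_n\geq a \text{ or } n=\sigma\}\ ,\qquad Z=R_{T-1}+(1,0)\in D_T\ .
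\]
The \emph{bypass} is the rightmost open oriented path from $0$ to $R_{T-1}$, followed by the edge $e^*$ from $R_{T-1}$ to $Z$. See Figure~\ref{fig}.
\end{definition}

The open path exists by Lemma~\ref{lem:planar}, since $T-1<\sigma$. The edge $e^*$ is closed, for otherwise we would have both $J_T=0$ and $T<\sigma$. Note also that the $x$-coordinate of $Z$ is $r_T+J_T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[dotted] (0,0)--(1,-1) node[right] {$D_0$};
\draw[dotted] (0,6)--(5.5,0.5) node[right] {$D_T$};
\draw[line width=2pt,gray] (-3.5,3.5)--(0,0);
\node[below left] at (-1.5,1.5) {$H$};
\draw[thick] (0,0)--(1,0)--(1,1)--(3,1)--(3,2);
\draw[thick] (-2,2)--(-2,3)--(-1,3)--(-1,4)--(0,4)--(0,5)--(1,5);
\draw[thick,dashed] (3,2)--(4,2);
\fill (0,0) circle (3pt) node[below left] {$0$};
\fill (3,2) circle (3pt) node[left] {$R_{T-1}$};
\fill (4,2) circle (3pt) node[right] {$Z$};
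\fill (1,5) circle (3pt) node[above right] {$R_T$};
\end{tikzpicture}
\caption{Solid paths are open and the dashed edge $e^*$ is closed. The bypass ends $J_T$ sites ahead of the right edge; here $J_T=3$.}
\label{fig}
\end{figure}

Let $\mathcal F_n$ be generated by the weights of the edges between $D_0$ and $D_n$, so that $T$ is a stopping time. Consider the $a$ vertices of $D_n$ with $x$-coordinate in $(r_{n-1}+1-a,\,r_{n-1}+1]$. Given $\mathcal F_{n-1}$, the $2a$ edges joining them to $D_{n-1}$ are all closed with probability $(1-p)^{2a}$, and in that case $J_n\geq a$. Hence $\E T<\infty$. Both coordinates of $Z$ lie in $[0,T]$, so $Z$ is integrable too.

\begin{proposition}\label{prop:restart}
For every $a\geq2$,
\begin{align}
g(\E Z)&\leq\E T+\kappa\ ,\label{eq:cost}\\
\E r_T&\geq\beta\,\E T\ .\label{eq:speed}
\end{align}
\end{proposition}

\begin{proof}
Let $V$ be an $\mathcal F_T$-measurable vertex of $D_T$. Decomposing over the values of $V$ shows that the weights above $D_T$, seen from $V$, are independent of $\mathcal F_T$ and have the law of the weights above $D_0$. We may therefore repeat the construction with $V$ as origin and $V+H$ as half-line, and continue in this way to obtain i.i.d.\ stages. We do so with two choices of $V$.

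\emph{Restarting at $Z$.} The bypass depends only on which edges are open. Given this information, $\tau_{e^*}$ has the law of $\tau_e$ conditioned on $\tau_e>1$. So the passage time $T-1+\tau_{e^*}$ of the bypass has mean $\E T+\kappa$. The first $k$ bypasses join into a path from $0$ to a sum $S_k$ of $k$ independent copies of $Z$. By the strong law of large numbers, almost surely
\[
\frac{S_k}{k}\to\E Z\neq0\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{\tau(0,S_k)}{k}\leq\E T+\kappa\ .
\]
Theorem~\ref{thm:shape} gives $\tau(0,S_k)/k\to g(\E Z)$, and \eqref{eq:cost} follows.

\emph{Restarting at $R_T$.} After $k$ stages we are at a vertex $V_k=(x_k,n_k-x_k)$, where $x_k$ and $n_k$ are sums of $k$ independent copies of $r_T$ and of $T$, respectively. Every vertex of $D_{n_k}$ that can be reached from $H$ lies in $V_k+H$. Indeed, this is true for $k=0$, and an open oriented path that passes through $V_k+H$ can meet $D_{n_{k+1}}$ only in $V_{k+1}+H$, by the definition of $V_{k+1}$. Therefore $r_{n_k}\leq x_k$. Divide by $k$ and let $k\to\infty$. The left side tends to $\beta\,\E T$ by Theorem~\ref{thm:speed}. The right side tends to $\E r_T$ by the strong law, which applies because $r_T\leq T$ has an integrable positive part. This proves \eqref{eq:speed}.
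\end{proof}

\subsection{The gain of the bypass}

It remains to show that $\E J_T$ is large when $a$ is. For $p>\vec p_c$ this is immediate, since $J_T\geq a$ on the event $\{\sigma=\infty\}$. The next lemma covers $p=\vec p_c$ as well. The reason is that, if survival for a long time is unlikely, a cluster that dies late leaves a large gap behind it.

\begin{lemma}\label{lem:gain}
For every $a\geq2$, $\E J_T\geq\frac14\log a$.
\end{lemma}

\begin{proof}
Let $q_n=\P(\sigma>n)=\P(0\to D_n)$. Rotating the lattice by $\pi$ and reversing paths, we see that $q_n=\P(D_0\to v)$ for each $v\in D_n$. We first claim that
\begin{equation}\label{eq:gap}
\P(\sigma=n,\ J_n<k)\leq k\,q_n\,\P(\sigma=n)\qquad\text{for all } n,k\geq1\ .
\end{equation}

Let $\mathcal C=\{v:0\to v\}$, and fix a possible value $C$ of $\mathcal C$ for which $\sigma=n$. The event $\{\mathcal C=C\}$ depends only on the edges whose lower or left endpoint is in $C$. On this event $R_{n-1}$ is the rightmost vertex of $C\cap D_{n-1}$, by Lemma~\ref{lem:planar}. So the condition $0\leq J_n<k$ places $R_n$ in a set of $k$ vertices determined by $C$. Moreover, an open oriented path from $H$ to $R_n$ must avoid $C$, since $0\nrightarrow D_n$. The event that one of these $k$ vertices is reached from $D_0$ by an open oriented path avoiding $C$ is independent of $\{\mathcal C=C\}$, and has probability at most $kq_n$. Summing over $C$ gives \eqref{eq:gap}.

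Now fix $1\leq k\leq a$. By the definition of $T$, the event $\{J_T<k\}$ forces $\sigma=T<\infty$ and $J_\sigma<k$. If $q_n>1/(2k)$ for all $n$, then $\P(J_T\geq k)\geq\P(\sigma=\infty)\geq1/(2k)$. If not, let $m\geq1$ be the first index with $q_m\leq1/(2k)$. Then $kq_n\leq1/2$ for all $n\geq m$, and \eqref{eq:gap} yields
\[
\P(J_T\geq k)\geq\P(\sigma\geq m)-\sum_{n\geq m}\P(\sigma=n,\ J_n<k)\geq\frac{\P(\sigma\geq m)}{2}=\frac{q_{m-1}}{2}>\frac1{4k}\ .
\]
In either case $\P(J_T\geq k)\geq1/(4k)$. Summing over $k=1,\ldots,a$ proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi(u)=g(u,1-u)$ for $u\in\R$. This function is convex and symmetric about $1/2$, hence nondecreasing on $[1/2,\infty)$. Also $\phi\geq1$, because all weights are at least $1$.

Write $\E Z=\E T\cdot(u_a,1-u_a)$, where $u_a\in[0,1]$. Since $Z$ has $x$-coordinate $r_T+J_T$, Proposition~\ref{prop:restart} says that
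\begin{equation}\label{eq:two}
\phi(u_a)\leq1+\frac{\kappa}{\E T}\qquad\text{and}\qquad u_a-\beta\geq\frac{\E J_T}{\E T}\ .
\end{equation}
By Lemma~\ref{lem:gain}, $u_a>\beta$ and $\E T\geq\E J_T\to\infty$ as $a\to\infty$. Thus $1\leq\phi(\beta)\leq\phi(u_a)\to1$. So $\phi(\beta)=1$, that is, $N_p\in\partial B_\mu$.

Denote the one-sided derivatives of $\phi$ by $\phi'_\pm$. Convexity, \eqref{eq:two} and Lemma~\ref{lem:gain} give
\[
\phi'_+(\beta)\leq\frac{\phi(u_a)-\phi(\beta)}{u_a-\beta}\leq\frac{\kappa}{\E J_T}\leq\frac{4\kappa}{\log a}\ .
\]
As $a$ is arbitrary, $\phi'_+(\beta)\leq0$. By symmetry $\phi'_-(1-\beta)\geq0$, and since $1-\beta\leq\beta$,
\[
0\leq\phi'_-(1-\beta)\leq\phi'_-(\beta)\leq\phi'_+(\beta)\leq0\ .
\]
Hence $\phi$ is differentiable at $\beta$, with derivative zero. Near $N_p$, the boundary $\partial B_\mu$ is the curve $u\mapsto(u,1-u)/\phi(u)$. This curve is therefore differentiable at $N_p$, with tangent vector $(1,-1)$, and $x+y=1$ is the only supporting line there.
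\end{proof}

\appendix

\section{Appendix: weights with infinite mean}

Suppose that $\mu$ satisfies the conditions defining $\mathcal M_p$ except for the finite mean. Cox and Durrett \cite{CD} show that $\tau(0,nv)/n$ still converges in probability to $g(v)$, for a norm $g$ with the lattice symmetries, and that almost surely
\begin{equation}\label{eq:liminf}
\liminf_{|v|\to\infty}\tau(0,v)/g(v)\geq1\ .
\end{equation}
Theorem~\ref{thm:main} remains true for the unit ball of $g$. The mean was used only for \eqref{eq:cost}, so it is enough to prove that inequality with $\kappa$ replaced by some finite constant independent of $a$. Following \cite{CD}, we go around the edges of large weight.

Call an edge \emph{heavy} if its weight exceeds $K>1$. Join two unit squares of the lattice if they share a heavy edge. For heavy $e$, let $U_e$ be the cluster of squares containing the two that are adjacent to $e$, with its holes filled in. When $U_e$ is finite, its boundary $\Gamma_e$ is a circuit without heavy edges. Any two of these sets are nested or have disjoint interiors. Put $\Gamma_e=\varnothing$ if $e$ is not heavy.

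Condition on which edges are open. This fixes the path $\gamma$ from $0$ to $S_k$ formed by the first $k$ bypasses. It has exactly $k$ closed edges, and its length $\ell_k$ is a sum of $k$ independent copies of $T$. Under the conditional law, edges are heavy independently, each with probability at most $\P(\tau_e>K\mid\tau_e>1)$. This bound tends to zero as $K\to\infty$. By the usual Peierls count we can therefore fix $K$, depending only on $\mu$, so that all clusters are finite, each $|\Gamma_e|$ has conditional mean at most $1$, and any given vertex is interior to some $U_e$ with conditional probability at most $1/8$.

By Markov's inequality, with probability at least $1/2$ we have $\sum_{e\in\gamma}|\Gamma_e|\leq4k$ and neither $0$ nor $S_k$ is interior to any $U_e$. On this event, consider the maximal sets among the $U_e$ with $e\in\gamma$ heavy. Each excursion of $\gamma$ into the interior of such a set begins and ends on its boundary circuit. So these circuits and the non-heavy edges of $\gamma$ connect $0$ to $S_k$, and
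\[
\tau(0,S_k)\leq\ell_k+5Kk\ .
\]
With probability at least $1/2$ this holds for infinitely many $k$. The strong law and \eqref{eq:liminf} then give $g(\E Z)\leq\E T+5K$, as required.

\end{document}
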